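\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}

\begin{document}

\title[Entropy, indecomposable continua and Cantor combs]{Topological entropy, indecomposable continua and Cantor combs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Topological entropy, IE-tuple, weak mixing, indecomposable continuum, composant, $\infty$-od, Suslinian continuum, group action}
\subjclass[2020]{Primary 37B45, 37B40; Secondary 54F15}

\begin{abstract}
Kato [9] proved that a positive entropy homeomorphism of a $G$-like continuum, $G$ a graph, has a chaotic Cantor set of IE-tuples whose points lie in different composants of an indecomposable subcontinuum. Lipham [13] proved that every continuum with a positive entropy homeomorphism is non-Suslinian. We strengthen both theorems. First, we obtain the Cantor set and the indecomposable continuum $H$ in every continuum $X$ which contains no $\infty$-od, with the additional property that each subcontinuum of $X$ through two points of the Cantor set contains $H$. Second, we show that an arbitrary continuum with a positive entropy homeomorphism contains either an indecomposable continuum, or a continuum $K$ together with a Cantor set of mutually disjoint continua which meet both $K$ and its complement. In both results positive entropy can be replaced by a weaker recurrence condition, and the homeomorphism by any group of homeomorphisms. The first result also holds for monotone maps.
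\end{abstract}

\maketitle

\section{Introduction}

A recurring problem in topological dynamics is to determine what a continuum must contain if it carries a chaotic homeomorphism. For continua which are approximated by a fixed graph, the answer is an indecomposable continuum. In [1], Barge and Diamond found such continua in the inverse limits of graph maps with positive entropy. In [15], Mouron found them in all arc-like continua which admit a positive entropy homeomorphism, and in [4], Darji and Kato extended this to $G$-like continua for every graph $G$.

In [9], Kato combined the last result with the local entropy theory of Kerr and Li [11]. His theorem, recalled below as Theorem 3.2, gives a Cantor set of IE-tuples which is chaotic in the sense of Kerr and Li, can be traced in any order by free chains, and meets each composant of an indecomposable subcontinuum at most once. Monotone maps of $G$-like continua are treated in [9,10]. The proofs apply the pigeonhole principle to the edges of $G$, so they depend on the graph being fixed. For general continua an indecomposable subcontinuum need not exist, as the Cantor fan shows. In this generality Lipham [13] recently proved that a nondegenerate continuum with a positive entropy or weakly mixing homeomorphism is non-Suslinian. This settled a conjecture of Seidler [19] and a question of Kato.

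In this paper we dispense with the graph, and show that infinite branching, as in the Cantor fan, is the only obstruction to indecomposability. Our main result is Theorem 3.3. It improves Kato's theorem in three ways.
\begin{enumerate}
\item The space $X$ may be any continuum without $\infty$-ods. Tracing by free chains, which refers to a graph, is retained for homeomorphisms of $G$-like continua.
\item The dynamics may be given by a monotone map or by any group of homeomorphisms, and it only needs to have one infinite set with the recurrence property of Kerr and Li. This covers positive entropy, weakly mixing subsystems of zero entropy, and group actions with positive naive entropy.
\item The indecomposable continuum is the smallest subcontinuum of $X$ containing any two given points of the Cantor set.
\end{enumerate}
The proof rests on a zero-one law for the relation ``two points can be joined by a continuum which avoids some other given points''. The same idea attaches a canonical indecomposable continuum to almost every Pinsker fiber of an ergodic measure with positive entropy (Theorem 3.11).

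In Section 4 we make no assumption on the continuum. We prove that it contains an indecomposable continuum or a Cantor comb (Theorem 4.2). Both the indecomposability theorem of Darji and Kato and the theorem of Lipham follow at once. One of the two cases in the proof adapts Lipham's labeling argument.

\section{Definitions and notations}

A \emph{continuum} is a nonempty compact connected metric space. Throughout, $X$ is a continuum with metric $d$, and $C(X)$ is the compact space of its subcontinua with the Hausdorff metric. We use two forms of the boundary bumping theorem [18, Chapter V].
\begin{itemize}
\item[(B1)] Each component of a nonempty proper closed set $F\subset X$ meets the boundary of $F$.
\item[(B2)] If $K\subsetneq L$ are subcontinua and $U\supset K$ is open, then there is a continuum $L'$ with $K\subsetneq L'\subset L\cap U$.
\end{itemize}

A nondegenerate continuum $H$ is \emph{indecomposable} if no two proper subcontinua cover it. The \emph{composant} of $p\in H$ is the union of the proper subcontinua containing $p$. An indecomposable continuum has uncountably many composants, and they are mutually disjoint. As in [9], a set $Z\subset H$ is \emph{vertically embedded to composants} of $H$ if it meets each composant at most once. A continuum is \emph{hereditarily decomposable} if it contains no indecomposable continuum. It is \emph{Suslinian} if each family of mutually disjoint nondegenerate subcontinua is countable.

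A continuum $E$ is an \emph{$\infty$-od} if $E-K$ has infinitely many components for some subcontinuum $K$ of $E$. A \emph{Cantor comb} in $X$ consists of a subcontinuum $K$ and a Cantor set $\mathcal T\subset C(X)$ of mutually disjoint continua, each meeting both $K$ and $X-K$. In this case $K\cup\bigcup\mathcal T$ is a non-Suslinian continuum. It is also an $\infty$-od, since the natural map $\bigcup\mathcal T\to\mathcal T$ is continuous, so that removing $K$ leaves uncountably many components.

Let $G$ be a graph, that is, a compact connected one-dimensional polyhedron. Then $X$ is \emph{$G$-like} if it has finite open covers of arbitrarily small mesh whose nerves are homeomorphic to $G$. Members $C_1,\dots,C_n$ of a cover $\mathcal U$ form a \emph{chain} if consecutive ones meet and nonconsecutive ones have disjoint closures. The chain is \emph{free} if, for $1<i<n$, the only members of $\mathcal U$ whose closures meet $\overline{C_i}$ are $C_{i-1},C_i,C_{i+1}$. It \emph{follows the pattern} $[x_1\to\cdots\to x_k]$ if $x_j\in C_{i_j}$ for some strictly monotone sequence $i_1,\dots,i_k$. A set $Z$ has the \emph{freely tracing property by free chains} [9] if every pattern of distinct points of $Z$ is followed by free chains in open covers of arbitrarily small mesh with nerve homeomorphic to $G$.

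\begin{ex}
(1) A $G$-like continuum contains no $\infty$-od (cf.\ [9, Section 3]). Indeed, for each $n$ an $\infty$-od contains $n$ continua with a common point, each having a point which lies in none of the others. A map to $G$ with small fibers gives the same configuration in $G$. An open subinterval of an edge which misses the common point cannot contain three of the $n$ distinguished points. So $n$ is bounded in terms of $G$, a contradiction.

(2) Let $g$ be a minimal homeomorphism of the Cantor set with positive entropy and infinitely many ergodic measures (see [5]), and let $X$ be its suspension. Then $X$ is indecomposable and its nondegenerate proper subcontinua are arcs, so it contains no $\infty$-od. The time-one map has positive entropy. The group $\check H^1(X;\Z)$ is the group of continuous integer-valued functions on the Cantor set modulo coboundaries, and the ergodic measures give linearly independent real homomorphisms on it. Hence it has infinite rank, and $X$ is not $G$-like for any graph $G$.
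\end{ex}

An onto map $f:X\to X$ is \emph{monotone} if its fibers are connected; preimages of continua are then continua. By a \emph{system} on $X$ we mean a set $S$ of maps which is either a group of homeomorphisms of $X$, or the set $\{f^n\mid n\geq1\}$ for a monotone map $f$. Maps act on $X^k$ coordinatewise.

An infinite set $W\subset X$ is a \emph{KL-set} of $S$ if, for every $k$ and every $y\in W^k$ with distinct coordinates,
\[
W^k\subset\overline{\{s(y)\mid s\in S\}}.
\]
For the iterates of a map $f$ such a point $y$ is recurrent. So in that case the condition is the one considered by Kerr and Li:
\[
\liminf_{n\to\infty}\ \max_{1\le i\le k} d(f^n(y_i),z_i)=0\quad\text{for all }z_1,\dots,z_k\in W.
\]
The notion is closely related to the weakly mixing sets of Blanchard and Huang [3]. Given a KL-set $W$, we put
\[
\Omega_k=\overline{\textstyle\bigcup_{s\in S}s(W^k)}\subset X^k
\]
and call the points of $\Omega_k$ \emph{$W$-tuples}. Note that $W^k\subset\Omega_k$.

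The topological entropy of $f$ is denoted by $h(f)$. A tuple $(x_1,\dots,x_k)$ is an \emph{IE-tuple} of $f$ if for all neighborhoods $A_i$ of $x_i$ there is a set $I\subset\N$ of positive density such that $\bigcap_{n\in J}f^{-n}(A_{\sigma(n)})\neq\emptyset$ for each finite $J\subset I$ and each $\sigma:J\to\{1,\dots,k\}$.

We close this section with two facts about continua without $\infty$-ods. The passage from disconnected intersections to ods in the first proof is classical. The uniform bound is obtained by imitating the construction of the Goldie dimension of a module.

An \emph{extension} of $K\in C(X)$ is a subcontinuum $L\supsetneq K$. Two extensions $L,L'$ are \emph{independent} if $L\cap L'=K$.

\begin{prop}
Suppose that $X$ contains no $\infty$-od, and let $K\in C(X)$.
\begin{enumerate}
\item There is no infinite family of pairwise independent extensions of $K$.
\item There is $r(K)\in\N$ such that $K\cap M$ has at most $r(K)$ components for every $M\in C(X)$.
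\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $L_1,L_2,\dots$ be such a family. By (B2) we may assume that $L_i$ lies in the $1/i$-neighborhood of $K$. Then $E=\bigcup_iL_i$ is a continuum, and each $L_i-K$ is open and closed in $E-K$. So $E$ is an $\infty$-od, a contradiction.

(2) We first show the following for $2\le n\le\aleph_0$.
\begin{itemize}
\item[$(*)$] If $K\cap M$ has at least $n$ components, then $K$ has $n$ pairwise independent extensions.
\end{itemize}
Choose $n$ mutually disjoint nonempty sets $F_i$ which are open and closed in $K\cap M$. The open sets
\[
U_i=\{x\in X\mid d(x,F_i)<d(x,(K\cap M)-F_i)\}\supset F_i
\]
are mutually disjoint. Let $C_i$ be a component of $F_i$. By (B2) there is a continuum $C_i'$ with $C_i\subsetneq C'_i\subset M\cap U_i$. Since $C_i$ is a component of $K\cap M$, we have $C_i'\not\subset K$. The extensions $K\cup C_i'$ prove $(*)$. By (1) and $(*)$, the intersection of any two subcontinua of $X$ has finitely many components.

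Say that two extensions $L,L'$ of $K$ \emph{overlap} if $L\cap L'$ contains an extension of $K$. If they do not, then $K$ is one of the finitely many components of $L\cap L'$, so $U\cap L\cap L'=K$ for some open set $U$. Given an infinite sequence of pairwise nonoverlapping extensions, we could therefore use (B2) to shrink each term until it is independent of the preceding ones. By (1), no such sequence exists.

Call an extension \emph{uniform} if any two extensions contained in it overlap. Every extension $L$ contains a uniform one. Otherwise $L$ contains nonoverlapping extensions $L_1,L_1'$, then $L_1'$ contains nonoverlapping extensions $L_2,L_2'$, and so on, and $L_1,L_2,\dots$ are pairwise nonoverlapping.

Let $P_1,\dots,P_r$ $(r\geq 0)$ be a maximal family of pairwise nonoverlapping uniform extensions. Every extension overlaps some $P_i$, and two extensions which overlap the same $P_i$ overlap each other. Hence $K$ has at most $r$ pairwise independent extensions. By $(*)$ we can take $r(K)=\max\{1,r\}$.
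\end{proof}

We call a subset $Z$ of a continuum $K$ \emph{loose in $K$} if, for every finite set $T\subset Z$, any two points of $Z-T$ lie in a subcontinuum of $K$ which misses $T$. The same then holds for any finitely many points of $Z-T$. Subsets of loose sets are loose. The end points of the Cantor fan form a typical loose set.

\begin{prop}
If an uncountable set $Z$ is loose in $X$, then $X$ contains an $\infty$-od.
\end{prop}

\begin{proof}
Assume that $X$ contains no $\infty$-od.

\emph{Step 1. If $K\in C(X)$, then every uncountable set $Z'\subset Z\cap K$ has an uncountable subset which is loose in $K$.}

For finite $T\subset Z'$ and $x,y\in Z'-T$, write $x\sim_Ty$ if a subcontinuum of $K$ contains $x,y$ and misses $T$. This is an equivalence relation. Any $r(K)+1$ points of $Z'-T$ lie in a continuum $M\subset X-T$, and two of them lie in the same component of $K\cap M$. Thus $\sim_T$ has at most $r(K)$ classes.

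Choose $T$ for which the number $c$ of classes is largest. Let $a_1,\dots,a_c$ represent the classes, the class of $a_1$ being uncountable, and let $Z''$ be that class with $a_1$ removed. Let $T'\subset Z''$ be finite. The relation $\sim_{T\cup T'}$ implies $\sim_T$, so $a_1,\dots,a_c$ are still inequivalent. By the choice of $c$ they represent all classes of $\sim_{T\cup T'}$. Hence every $x\in Z''-T'$ satisfies $x\sim_{T\cup T'}a_j$ for some $j$, and necessarily $j=1$. So $Z''$ is loose in $K$.

\emph{Step 2. There are continua $M_0,M_1,\dots$ with a common point $p_0$, and points $x_i\in M_i$, such that $x_i$ does not belong to $N_i=\overline{\bigcup_{j\neq i}M_j}$.}

Start with $K_0=X$, $Z_0=Z$ and any $p_0\in Z$. Suppose that we have a continuum $K_i$, an uncountable set $Z_i\subset Z$ which is loose in $K_i$, and $p_i\in Z_i$. Recall that all but countably many points of an uncountable subset of $X$ are condensation points of that subset.

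Pick $x_i\in Z_i-\{p_i\}$. Take a continuum $Q_i\subset K_i$ which contains $p_i,x_i$ and misses some condensation point of $Z_i$. Then $Z_i-Q_i$ is uncountable. Each of its points is joined to $p_i$ by a continuum in $K_i-\{x_i\}$. So for some $\eta>0$ the component $K_{i+1}$ of $p_i$ in $\{x\in K_i\mid d(x,x_i)\ge\eta\}$ contains uncountably many points of $Z_i-Q_i$. By Step 1 there is an uncountable set $Z_i'\subset Z_i-Q_i$ which is loose in $K_{i+1}$.

Pick $p_{i+1}\in Z_i'$. Since $Z_i$ is loose in $K_i$, there is a continuum $P_i\subset K_i$ which contains $p_i,p_{i+1}$ and misses both $x_i$ and some condensation point of $Z_i'$. Put $Z_{i+1}=(Z_i'-P_i)\cup\{p_{i+1}\}$. This completes the induction.

We have
\[
Z_{i+1}-\{p_{i+1}\}\subset Z_i-(P_i\cup Q_i)\subset Z_i-\{p_i\},
\]
so $x_j\notin P_i\cup Q_i$ for $j>i$. Put $M_i=P_0\cup\dots\cup P_{i-1}\cup Q_i$. This continuum contains $p_0$ and $x_i$. Every $M_j$ with $j\ne i$ lies in the closed set
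\[
P_0\cup\dots\cup P_i\cup Q_0\cup\dots\cup Q_{i-1}\cup K_{i+1},
\]
which misses $x_i$.

\emph{Step 3.} We finish in the spirit of Sorgenfrey's triod theorem [20]. Each $N_i$ is a continuum. Let $C_i$ be the component of $p_0$ in $M_i\cap N_i$. Then $C_i\neq M_i$, and $M_i\cap N_i$ has finitely many components. By (B2) there is a continuum $L_i$ with $C_i\subsetneq L_i\subset M_i$ and $L_i\cap N_i=C_i$.

The continuum $A=\overline{\bigcup_iC_i}$ lies in every $N_i$, so $L_i\not\subset A$. For $j\neq i$ we have $L_i\cap L_j\subset L_i\cap N_i\subset A$. Thus the continua $A\cup L_i$ are pairwise independent extensions of $A$, contrary to Proposition 2.1.
\end{proof}

\section{Topological entropy on continua without $\infty$-ods and vertically embedded Cantor sets}

We begin with the two results on which this section builds. The first is due to Kerr and Li.

\begin{thm}[{[11, Proposition 3.9 and Theorem 3.18]}]
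Let $f$ be a map of a compact metric space onto itself. The IE-tuples of each length form a closed invariant set, and $h(f)>0$ if and only if there is an IE-pair of distinct points. If $(x_1,\dots,x_m)$, $m\ge2$, is an IE-tuple of distinct points and $A_i$ is a neighborhood of $x_i$, then there are Cantor sets $W_i\subset A_i$ such that $W=\bigcup_iW_i$ is a KL-set of the iterates of $f$ and all finite tuples in $W$ are IE-tuples.
\end{thm}

The second is the main theorem of Kato's paper.

\begin{thm}[{[9, Theorem 3.3]}]
In Theorem 3.1, let $f$ be a homeomorphism of a $G$-like continuum, where $G$ is a graph. Then $W$ can be chosen to have the freely tracing property by free chains and to be vertically embedded to composants of an indecomposable subcontinuum.
\end{thm}

We now state our main theorem. Theorem 3.2 is recovered in Corollary 3.8.

\begin{thm}
Let $X$ be a continuum which contains no $\infty$-od, and let $S$ be a system on $X$ with a KL-set $W$. Let $(x_1,\dots,x_m)$ be a $W$-tuple of distinct points and let $A_i$ be a neighborhood of $x_i$. Then there are Cantor sets $Z_i\subset A_i$ and an indecomposable subcontinuum $H$ containing $Z=\bigcup_iZ_i$ with the following properties.
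\begin{enumerate}
\item Every subcontinuum of $X$ which contains two points of $Z$ contains $H$. In particular, $Z$ is vertically embedded to composants of $H$.
\item If $X$ is $G$-like for a given graph $G$ and $S$ consists of homeomorphisms, then $Z$ has the freely tracing property by free chains.
\item Every finite tuple in $Z$ is a $W$-tuple.
\item The $S$-orbit of every $k$-tuple of distinct points of $Z$ is dense in $\Omega_k$. In particular, $Z$ is a KL-set of $S$.
\end{enumerate}
\end{thm}

\begin{ex}
(1) The assumption on $X$ cannot be omitted. As noted in [9], the cone over the full shift is a positive entropy homeomorphism of the Cantor fan, and the Cantor fan is hereditarily decomposable.

(2) The assumption on $S$ is weaker than positive entropy. Take a minimal weakly mixing homeomorphism of the Cantor set with zero entropy, such as Chacon's. Its suspension contains no $\infty$-od, and the time-one map has zero entropy. This map has a KL-set by the next proposition.
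\end{ex}

\begin{prop}
A system $S$ has a KL-set in each of the following cases.
\begin{enumerate}
\item $S=\{f^n\mid n\ge1\}$ and $h(f)>0$.
\item $S=\{f^n\mid n\ge1\}$, and $f|Y$ is topologically weakly mixing for some closed set $Y=f(Y)$ with more than one point. Here one can arrange that $\Omega_k=Y^k$ for all $k$.
\item $S$ is given by an action of a countably infinite group with positive naive topological entropy. This includes actions of amenable or sofic groups with positive topological entropy.
\end{enumerate}
\end{prop}

\begin{proof}
Case (1) is contained in Theorem 3.1. In case (2), all finite powers of $f|Y$ are transitive by Furstenberg's theorem [6]. Hence some point of $Y^{\N}$ has a dense forward orbit. Its coordinates are distinct and form the required set. Case (3) is the theorem of Li and Rong [12, Theorems 2.5 and 3.4], which provides a Cantor KL-set. For the definition of naive entropy and its comparison with amenable and sofic entropy, see [12, Section 1].
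\end{proof}

Until the end of the proof of Theorem 3.3, we fix a system $S$ on $X$ and a KL-set $W$. The next three results do not use the assumption on $\infty$-ods.

\begin{prop}
\begin{enumerate}
\item If $x\in\Omega_k$, then $s(x)\in\Omega_k$ for all $s\in S$, and $(x_{\sigma(1)},\dots,x_{\sigma(l)})\in\Omega_l$ for every function $\sigma:\{1,\dots,l\}\to\{1,\dots,k\}$.
\item If $O,O'$ are nonempty relatively open subsets of $\Omega_k$, then there are $x\in O$ and $s\in S$ with $s(x)\in O'$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from the definition. For (2), take $y\in W^k$ with distinct coordinates. Its orbit closure is invariant and contains $W^k$, so it equals $\Omega_k$. If $S$ is a group, choose $t,t'\in S$ with $t(y)\in O$ and $t'(y)\in O'$, and put $x=t(y)$, $s=t't^{-1}$. If $S=\{f^n\mid n\geq 1\}$, then $y$ is recurrent, so its orbit visits $O'$ after visiting $O$.
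\end{proof}

By (1), we may index $W$-tuples by arbitrary finite sets. We call a closed set $N\subset X^k$ \emph{negligible} if, for every $n\ge k$, the closed set
\[
\{x\in\Omega_n\mid (x_1,\dots,x_k)\in N\}
\]
has empty interior in $\Omega_n$. By an \emph{invariant relation} we mean an $F_\sigma$-set $R\subset X^k$ such that $s^{-1}(R)\subset R$ for all $s\in S$.

The key to the main theorem is the following zero-one law. The Cantor set is built by the method of Mycielski [16].

\begin{lem}
Suppose that countably many negligible sets and countably many invariant relations are given. Let $(x_1,\dots,x_m)$ be a $W$-tuple of distinct points and let $A_i$ be a neighborhood of $x_i$. Then there are mutually disjoint Cantor sets $Z_i\subset A_i$ whose union $Z$ satisfies the following.
\begin{itemize}
\item[(a)] $Z^k\subset\Omega_k$ for all $k$.
\item[(b)] Each $k$-tuple of distinct points of $Z$ has a dense orbit in $\Omega_k$.
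\item[(c)] No tuple of distinct points of $Z$ lies in one of the given negligible sets.
\item[(d)] Each given relation $R\subset X^k$ contains either all or none of the $k$-tuples of distinct points of $Z$.
\end{itemize}
\end{lem}

\begin{proof}
If an open set $V\subset X^k$ meets $\Omega_k$, then
\[
N_V=\{x\in X^k\mid s(x)\notin V\text{ for all }s\in S\}
\]
is negligible. Indeed, $V\times X^{n-k}$ meets $\Omega_n$ by Proposition 3.5(1), and so Proposition 3.5(2) applies. Taking $V=\{(x,y)\mid x\ne y\}$, we see that the diagonal of $X^2$, which lies in $N_V$, is negligible.

Write each given relation as a countable union of closed \emph{pieces}. Let $N_1,N_2,\dots$, with $N_j\subset X^{k_j}$, be a list consisting of the given negligible sets, all pieces which are negligible, and the sets $N_V$ for all $k$ and all $V$ meeting $\Omega_k$ in a countable base of $X^k$.

Let $T_r=\{1,\dots,m\}\times\{0,1\}^r$ for $r\geq 0$. We construct open sets $U_t$ $(t\in T_r)$ with mutually disjoint closures such that $\prod_{t\in T_r}U_t$ contains a $W$-tuple. For $r=0$, take such neighborhoods $U_i$ of $x_i$ with $\overline{U_i}\subset A_i$.

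Let $r\geq1$, and let $t^-\in T_{r-1}$ be obtained from $t\in T_r$ by deleting its last entry. By repeating coordinates we see that the open set $\prod_{t\in T_r}U_{t^-}$ contains a $W$-tuple. After discarding finitely many nowhere dense sets of $W$-tuples, we find in it a $W$-tuple $(u_t)_{t\in T_r}$ with distinct coordinates such that $(u_{t_1},\dots,u_{t_{k_j}})\notin N_j$ whenever $j\le r$ and $t_1,\dots,t_{k_j}$ are distinct. Choose open neighborhoods $U_t$ of $u_t$, of diameter less than $2^{-r}$ and with mutually disjoint closures, so that $\overline{U_t}\subset U_{t^-}$ and
\[
(U_{t_1}\times\dots\times U_{t_{k_j}})\cap N_j=\emptyset
\]
for all such $j$ and $t_1,\dots,t_{k_j}$.

Put $Z=\bigcap_r\bigcup_{t\in T_r}\overline{U_t}$ and $Z_i=Z\cap U_i$. These are Cantor sets. Each point of $Z^k$ is within $2^{-r}$, in every coordinate, of a $W$-tuple $(u_{t_1},\dots,u_{t_k})$. This gives (a). Distinct points of $Z$ lie in distinct sets $U_t$ for large $r$, so no tuple of distinct points of $Z$ lies in any $N_j$. This gives (b) and (c).

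To prove (d), suppose that $R$ contains one $k$-tuple of distinct points of $Z$. A piece containing this tuple is not negligible. So there are $n\geq k$ and a nonempty relatively open set $O\subset\Omega_n$ with $O\subset R\times X^{n-k}$. Extend any distinct $z_1,\dots,z_k\in Z$ to distinct $z_1,\dots,z_n\in Z$. By (b), some $s\in S$ maps $(z_1,\dots,z_n)$ into $O$. Hence $(z_1,\dots,z_k)\in s^{-1}(R)\subset R$.
\end{proof}

The graph enters only in the next lemma. As in [4,9], we place many points on one free chain and then move the cover by a homeomorphism.

\begin{lem}
Suppose that $X$ is $G$-like and $S$ consists of homeomorphisms. Let $P(k,\epsilon)$ be the set of $x\in X^k$ such that the pattern $[x_1\to\dots\to x_k]$ is followed by a free chain in some open cover of mesh less than $\epsilon$ with nerve homeomorphic to $G$. Then $X^k-P(k,\epsilon)$ is negligible.
\end{lem}

\begin{proof}
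Clearly $P(k,\epsilon)$ is open. Any finite open cover can be shrunk, without changing its nerve, so that two members meet whenever their closures do. Consider such a cover with nerve homeomorphic to $G$. Delete from the nerve all vertices of degree other than two, or one vertex if $G$ is a circle. What remains is a disjoint union of paths, each of which is a free chain. Counting each deleted vertex as a chain with one member, we see that the cover is a union of at most $c$ free chains, where $c$ depends only on $G$.

Let $n\ge k$ and let $O\subset\Omega_n$ be nonempty and relatively open. Take $F\subset W$ with $|F|=cn$. For each $y\in F^n$ with distinct coordinates, choose $s_y\in S$ with $s_y(y)\in O$. Choose a cover $\mathcal U$ as above, so fine that no member contains two points of $F$ and all the covers $s_y(\mathcal U)$ have mesh less than $\epsilon$.

One of the free chains of $\mathcal U$ covers $n$ points of $F$. List them as $y=(y_1,\dots,y_n)$ in their order along the chain. The image of the chain under $s_y$ shows that the first $k$ coordinates of $s_y(y)\in O$ form a point of $P(k,\epsilon)$.
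\end{proof}

\begin{proof}[Proof of Theorem 3.3]
For $k\ge1$, let $R_k$ be the set of $(x,y,z_1,\dots,z_k)\in X^{k+2}$ such that some $K\in C(X)$ contains $x,y$ and none of the $z_i$. For each $l\in\N$, the tuples for which $K$ can be chosen with $d(z_i,K)\ge1/l$ for all $i$ form a closed set, because $C(X)$ is compact. So $R_k$ is an $F_\sigma$-set. Since $s^{-1}(K)$ is a continuum for every $s\in S$, the set $R_k$ is an invariant relation.

Apply Lemma 3.6 to the relations $R_k$ and, in the situation of (2), to the negligible sets $X^k-P(k,1/l)$ for $k,l\in\N$. We obtain a Cantor set $Z$ which satisfies (2), (3) and (4).

Suppose that a continuum contains two points of $Z$ but not all of $Z$. It then misses infinitely many points of $Z$. So each $R_k$ contains a tuple of distinct points of $Z$, and by Lemma 3.6(d) it contains all of them. This means that $Z$ is loose in $X$, contrary to Proposition 2.2. We have proved:
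\begin{equation}\label{bind}
\text{every subcontinuum containing two points of $Z$ contains $Z$.}
\end{equation}

By Zorn's lemma there is a minimal subcontinuum $H$ containing $Z$. If $H$ is the union of two subcontinua, then one of them contains two points of $Z$, and it equals $H$ by \eqref{bind}. So $H$ is indecomposable.

Finally, let $K\in C(X)$ contain two points of $Z$. Then $Z\subset K\cap H$. By Proposition 2.1, the set $K\cap H$ has finitely many components. One of them contains two points of $Z$, and therefore equals $H$. Thus $H\subset K$.
\end{proof}

\begin{cor}
Let $f$ be a monotone map of a continuum $X$ without $\infty$-ods, with $h(f)>0$. Let $(x_1,\dots,x_m)$, $m\geq2$, be an IE-tuple of distinct points and let $A_i$ be a neighborhood of $x_i$. Then there are Cantor sets $Z_i\subset A_i$ and an indecomposable continuum $H\supset Z=\bigcup_iZ_i$ such that
\begin{enumerate}
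\item every subcontinuum of $X$ containing two points of $Z$ contains $H$;
\item if $X$ is $G$-like and $f$ is a homeomorphism, then $Z$ has the freely tracing property by free chains;
\item all finite tuples in $Z$ are IE-tuples of $f$;
\item $\liminf_{n\to\infty}\max_i d(f^n(y_i),z_i)=0$ for all distinct $y_1,\dots,y_k\in Z$ and all $z_1,\dots,z_k\in Z$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that the $A_i$ are open and mutually disjoint. Take $W=\bigcup_iW_i$ from Theorem 3.1. Every $W$-tuple is an IE-tuple, since the IE-tuples form closed invariant sets. Apply Theorem 3.3 to a point of $W_1\times\dots\times W_m$.
\end{proof}

\begin{cor}
Suppose that a countably infinite group acts with positive naive entropy on a continuum $X$ without $\infty$-ods, for instance on a $G$-like continuum. Then the action has a Cantor KL-set which is vertically embedded to composants of an indecomposable subcontinuum of $X$.
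\end{cor}

\begin{proof}
Combine Proposition 3.4(3) and Theorem 3.3.
\end{proof}

For weakly mixing subsystems the indecomposable continuum is canonical. For earlier work on mixing and indecomposability, see [14].

\begin{cor}
Let $f$ be a homeomorphism of a continuum $X$ without $\infty$-ods. Let $Y=f(Y)$ be a closed set with more than one point on which $f$ is weakly mixing. Then there is a smallest subcontinuum $H$ containing $Y$. It is indecomposable, and $f(H)=H$. In particular, if $Y=X$, then $X$ is indecomposable.
\end{cor}

\begin{proof}
Take $Z$ from Theorem 3.3, with $\Omega_k=Y^k$. Suppose that $K\in C(X)$ and that $K\cap Y$ has nonempty interior in $Y$. Then $Y\subset K$. Otherwise, by (4), some continuum $f^{-n}(K)$ would contain two points of $Z$ and miss a third, contrary to (1).

Let $H$ be a minimal continuum containing $Y$. If finitely many subcontinua of $H$ cover $Y$, then one of them has a trace on $Y$ with nonempty interior, and hence equals $H$. Thus $H$ is indecomposable and, by Proposition 2.1, lies in every continuum containing $Y$. The continuum $f(H)$ has the same property, so $f(H)=H$.
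\end{proof}

The zero-one law also has a measure-theoretic form. Let $\mu$ be an ergodic measure of a homeomorphism $f$ with $h_\mu(f)>0$, and let $\mu=\int\mu_y\,d\nu(y)$ be its disintegration over the Pinsker factor $(Y,\nu,T)$. We use two known facts.
\begin{itemize}
\item Almost every $\mu_y$ is nonatomic, and each measure $\lambda_k=\int\mu_y^k\,d\nu(y)$ on $X^k$ is ergodic for $f\times\dots\times f$ (see [2,7,8]).
\item Let $\rho$ be a nonatomic Borel probability measure on $X$, and let countably many sets $N_j\subset X^{k_j}$ with $\rho^{k_j}(N_j)=0$ be given. Then there is an uncountable set none of whose tuples of distinct points lies in any $N_j$. This is Mycielski's theorem [17], transferred from Lebesgue measure by the isomorphism theorem.
\end{itemize}

\begin{thm}
In this situation, suppose that $X$ contains no $\infty$-od. Then for $\nu$-almost every $y$ there is a unique subcontinuum $H_y$ such that, for all $K\in C(X)$,
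\[
\mu_y(K)=\begin{cases}1&\text{if }H_y\subset K,\\0&\text{otherwise.}\end{cases}
\]
Moreover, $H_y$ is indecomposable, each of its composants is $\mu_y$-null, and $f(H_y)=H_{T(y)}$.
\end{thm}

\begin{proof}
Let $R_k$ be as in the proof of Theorem 3.3. By ergodicity, $\lambda_{k+2}(R_k)$ is $0$ or $1$. Suppose that $\lambda_3(R_1)=1$. The set $R_1$ is the union of the sets $P_U\times U$, where $U$ runs over a countable base of $X$ and $P_U$ is the closed set of pairs lying in one component of $X-U$. So for almost every $y$ there is $U$ with $\mu_y(U)>0$ and $\mu_y^2(P_U)>0$. By Fubini's theorem, some component $K$ of $X-U$ has $\mu_y(K)>0$.

Since $K^2\times U^k\subset R_k$, we get $\lambda_{k+2}(R_k)>0$, and hence $\lambda_{k+2}(R_k)=1$, for all $k$. Thus some nonatomic $\mu_y$ satisfies $\mu_y^{k+2}(R_k)=1$ for all $k$. Mycielski's theorem gives an uncountable loose set, contrary to Proposition 2.2.

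Therefore $\mu_y^3(R_1)=0$ for almost every $y$. Fix such a $y$ with $\mu_y$ nonatomic. Since $K\times K\times(X-K)\subset R_1$, every $K\in C(X)$ has measure $0$ or $1$. Let $H_y$ be a minimal continuum containing the support of $\mu_y$. It is nondegenerate and its proper subcontinua are null, so it is indecomposable. Each composant is a countable union of proper subcontinua [18, Chapter XI], so it is null.

If $\mu_y(K)=1$, then one of the finitely many components of $K\cap H_y$ has positive measure, and hence equals $H_y$. This proves the displayed formula, which determines $H_y$. The last assertion follows from uniqueness and $f_*\mu_y=\mu_{T(y)}$.
\end{proof}

\section{Topological entropy on arbitrary continua and Cantor combs}

In this section $X$ is an arbitrary continuum. Our starting point is the following theorem of Lipham.

\begin{thm}[{[13, Theorem 1]}]
A nondegenerate continuum which admits a positive entropy or weakly mixing homeomorphism is non-Suslinian.
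\end{thm}

We show that, unless there is an indecomposable subcontinuum, uncountably many of the disjoint continua can be attached to a single continuum.

\begin{thm}
Let $S$ be a system of homeomorphisms of a continuum $X$. If $S$ has a KL-set, then $X$ contains an indecomposable continuum or a Cantor comb.
\end{thm}

Both alternatives are non-Suslinian, so Theorem 4.1 follows by Proposition 3.4. A $G$-like continuum contains no Cantor comb, so the existence of an indecomposable subcontinuum in the theorem of Darji and Kato [4] follows too.

\begin{ex}
Neither alternative can be omitted. The Knaster continuum and the Cantor fan both admit positive entropy homeomorphisms. The first contains no Cantor comb, and the second contains no indecomposable continuum.

The conclusion is strictly stronger than that of Theorem 4.1. Let $C$ be the middle-third Cantor set. Add to $C\times[0,1]$ a horizontal segment across each gap of length $3^{-n}$, at height $0$ for even $n$ and at height $1$ for odd $n$. This classical arc-like continuum is non-Suslinian and hereditarily decomposable, and it contains no Cantor comb.
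\end{ex}

The next two lemmas are variants of [13, Lemmas 4 and 10], and we include the short proofs. A family of continua is \emph{linked} if any two of its members meet. For $K\in C(X)$ and $\delta>0$, put
\[
\mathcal E(K,\delta)=\{E\in C(X)\mid E\cap K\neq\emptyset,\ d(x,K)\geq\delta\text{ for some }x\in E\}.
\]
The set of pairs $(K,E)$ with $E\in\mathcal E(K,\delta)$ is closed in $C(X)^2$.

\begin{lem}
If $X$ contains no Cantor comb, then each $\mathcal E(K,\delta)$ is a countable union of linked families.
\end{lem}

\begin{proof}
Remove from $\mathcal E(K,\delta)$ all relatively open sets which are countable unions of linked families. By the Lindel\"of property, the removed set is itself such a union. Suppose that the compact remainder $\mathcal E'$ is nonempty. No nonempty relatively open set $\mathcal V\subset\mathcal E'$ is linked, since otherwise it would have been removed.

Disjointness is an open condition. So $\mathcal V$ contains the closures of two arbitrarily small nonempty relatively open sets such that each member of one is disjoint from each member of the other. Iterating, we get a Cantor set of mutually disjoint members of $\mathcal E(K,\delta)$. With $K$, it forms a Cantor comb.
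\end{proof}

Put $I_q=\{0,1\}^q$. For $n\le q$, an \emph{$n$-block} is a subset of $I_q$ obtained by fixing the last $q-n$ coordinates. It has $2^n$ elements.

\begin{lem}
Let $q\geq 2$. Suppose that on each $n$-block, $2\le n\le q$, at most $2^{n+1}$ functions with values in $\{0,1\}$ are declared forbidden. Then some $w:I_q\to\{0,1\}$ has no forbidden restriction.
\end{lem}

\begin{proof}
We show that each $n$-block carries at least $2^{n+1}$ functions with no forbidden restriction. For $n=1$ there are four. For $n\geq2$, an $n$-block is the disjoint union of two $(n-1)$-blocks, so by induction there are at least $2^n\cdot2^n-2^{n+1}\geq2^{n+1}$.
\end{proof}

Fix $S$ as in Theorem 4.2 and a KL-set $W$. For disjoint closed sets $M_0,M_1\subset X$, let $D(M_0,M_1)$ be the closed set of $(x_1,x_2,x_3,x_4)\in X^4$ such that $x_1,x_2$ lie in one component of $M_0$ and $x_3,x_4$ lie in one component of $M_1$.

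In the next proof, the use of linked families, labelings and boundary bumping follows [13, Section 6]. Two additions are needed to obtain a comb. The labeled orbits must pass through continua, rather than through open sets (Step 1). These continua vary with time, so the argument must be made uniform over $C(X)$ (Step 2).

\begin{prop}
If some set $D(M_0,M_1)$ is not negligible, then $X$ contains a Cantor comb.
\end{prop}

\begin{proof}
By assumption there are $p\ge4$ and open sets $V_1,\dots,V_p\subset X$ with
\begin{equation}\label{box}
\emptyset\neq\Omega_p\cap(V_1\times\dots\times V_p)\subset D(M_0,M_1)\times X^{p-4}.
\end{equation}
Given $g_1,g_2,\ldots\in S$ and $\alpha\in I_q$, we write $g_\alpha=g_1^{\alpha_1}\circ\dots\circ g_q^{\alpha_q}$.

\emph{Step 1. There are $g_1,g_2,\ldots\in S$ with the following property. For each $q$ there are continua $K_\alpha^a\subset M_a$ $(\alpha\in I_q,\ a=0,1)$ such that, for every $w:I_q\to\{0,1\}$, some point $x_w$ satisfies}
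\begin{equation}\label{hit}
g_\alpha(x_w)\in K_\alpha^{w(\alpha)}\quad\text{for all }\alpha\in I_q.
\end{equation}

For $u:I_q\to\{1,\dots,p\}$, put $V[u]=\bigcap_{\alpha\in I_q}g_\alpha^{-1}(V_{u(\alpha)})$. We choose the $g_q$ inductively so that, for each $q$, the product $\prod_uV[u]$ contains a $W$-tuple. For $q=0$ this holds by \eqref{box}. Suppose that it holds for $q$. By repeating coordinates, both $\prod_{(u,u')}V[u]$ and $\prod_{(u,u')}V[u']$ contain $W$-tuples. By Proposition 3.5(2) there is $g_{q+1}\in S$ such that
\[
\prod_{(u,u')}\bigl(V[u]\cap g_{q+1}^{-1}(V[u'])\bigr)
\]
contains a $W$-tuple. The factor with index $(u,u')$ is $V[u'']$, where $u''(\alpha,0)=u(\alpha)$ and $u''(\alpha,1)=u'(\alpha)$. This completes the induction.

Now fix $q$ and a $W$-tuple $(y_u)\in\prod_uV[u]$. Write $y_i$ for the coordinate indexed by the constant function $i$. For each $\alpha\in I_q$,
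\[
(g_\alpha(y_1),\dots,g_\alpha(y_p))\in\Omega_p\cap(V_1\times\dots\times V_p).
\]
Let $K^0_\alpha$ be the component of $g_\alpha(y_2)$ in $M_0$, and let $K^1_\alpha$ be the component of $g_\alpha(y_4)$ in $M_1$. Given $w$, put $x_w=y_u$ with $u=2w+1$. In the tuple above we may replace the first coordinate by $g_\alpha(x_w)$ if $w(\alpha)=0$, and the third coordinate if $w(\alpha)=1$. The result is again a $W$-tuple in $V_1\times\dots\times V_p$. So \eqref{box} gives \eqref{hit}.

\emph{Step 2.} From now on, suppose that $X$ contains no Cantor comb. Put $\delta=d(M_0,M_1)/3$ and $B_a=\{x\mid d(x,M_a)\le\delta\}$. Then $B_0,B_1$ are disjoint nonempty closed sets. Let $F_n=\{g_\beta g_\alpha^{-1}\mid\alpha,\beta\in I_n\}$. For $\varphi:F_n\to\{0,1\}$, the set
\[
\mathcal O(\varphi)=\{E\in C(X)\mid g(E)\not\subset B_{\varphi(g)}\text{ for all }g\in F_n\}
\]
is open. A homeomorphism cannot map one member of a linked family into $B_0$ and another into $B_1$. Hence, for every $n$, each linked family lies in $\mathcal O(\varphi)$ for some $\varphi:F_n\to\{0,1\}$.

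Let $K\in C(X)$. By Lemma 4.3 there are functions $\varphi_n:F_n\to\{0,1\}$ $(n\geq2)$ such that the sets $\mathcal O(\varphi_n)$ cover $\mathcal E(K,\delta)$. By compactness, finitely many of them suffice. These also cover $\mathcal E(K',\delta)$ for all $K'$ near $K$, since the relation $E\in\mathcal E(K',\delta)$ is compact. As $C(X)$ is compact, there is a single $q\geq 2$ such that every $K\in C(X)$ admits functions $\varphi^K_n:F_n\to\{0,1\}$ $(2\le n\le q)$ with
\begin{equation}\label{cover}
\mathcal E(K,\delta)\subset\bigcup_{n=2}^q\mathcal O(\varphi_n^K).
\end{equation}

\emph{Step 3.} Take the continua $K_\alpha^a$ of Step 1 for this $q$. If $\alpha,\beta$ lie in the same $n$-block, then $g_\beta g_\alpha^{-1}\in F_n$, because the common last factors cancel. On each $n$-block $Q$ with $2\le n\le q$, forbid the functions
\[
\beta\longmapsto1-\varphi_n^{K^a_\alpha}(g_\beta g_\alpha^{-1})\qquad(\alpha\in Q,\ a=0,1).
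\]
There are at most $2^{n+1}$ of them. Let $w$ be given by Lemma 4.4.

Let $C$ be the component of $x_w$ in the proper closed set $\bigcap_{\alpha\in I_q}g_\alpha^{-1}(B_{w(\alpha)})$. By (B1), $C$ meets the boundary of this set. So for some $\alpha$ the continuum $E=g_\alpha(C)$ meets the boundary of $B_{w(\alpha)}$, and thus contains a point at distance $\delta$ from $M_{w(\alpha)}$. By \eqref{hit}, $E$ also meets $K=K_\alpha^{w(\alpha)}\subset M_{w(\alpha)}$. Hence $E\in\mathcal E(K,\delta)$, and \eqref{cover} gives $n$ with $E\in\mathcal O(\varphi_n^K)$.

By the choice of $w$, the $n$-block of $\alpha$ contains some $\beta$ such that $w(\beta)=\varphi_n^K(g)$, where $g=g_\beta g_\alpha^{-1}$. But then
\[
g(E)=g_\beta(C)\subset B_{w(\beta)}=B_{\varphi^K_n(g)},
\]
which contradicts $E\in\mathcal O(\varphi^K_n)$.
\end{proof}

\begin{proof}[Proof of Theorem 4.2]
Suppose that $X$ is hereditarily decomposable and contains no Cantor comb. By Proposition 4.5, all the sets $D(M_0,M_1)$ are negligible. Apply Lemma 3.6 to those for which $M_0$ and $M_1$ are finite unions of closures of members of a countable base. Any two disjoint continua lie in such a pair $M_0,M_1$. So we obtain a Cantor set $Z$ such that
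\begin{equation}\label{meet}
\text{any two subcontinua, each containing two points of $Z$, intersect.}
\end{equation}

There is a continuum $J$ which contains two points of $Z$ but not all of $Z$. Otherwise \eqref{bind} would hold, and a minimal continuum containing $Z$ would be indecomposable. The set $Z-J$ is uncountable.

For $x\in Z-J$, let $L_x$ be minimal among the continua which contain $x$ and meet $J$. It is nondegenerate, so $L_x=A_x\cup E_x$ for proper subcontinua $A_x,E_x$ with $x\in A_x$. By minimality, $A_x\cap J=\emptyset$. Hence $E_x$ meets $J$, and minimality gives $x\notin E_x$. The continua $A_x$ are mutually disjoint. Indeed, if $A_x$ met $A_{x'}$ with $x\neq x'$, then $A_x\cup A_{x'}$ and $J$ would violate \eqref{meet}.

Choose $\eta>0$ and an uncountable set $Z'\subset Z-J$ of diameter less than $\eta$ such that $d(x,J\cup E_x)\geq2\eta$ for all $x\in Z'$. Then
\[
K=\overline{J\cup\textstyle\bigcup_{x\in Z'}E_x}
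\]
is a continuum, and $d(x,K)\geq\eta$ for all $x\in Z'$. Since $A_x$ meets $E_x$, the continua $A_x$ $(x\in Z')$ are uncountably many mutually disjoint members of $\mathcal E(K,\eta)$. A linked family contains at most one of them. This contradicts Lemma 4.3.
\end{proof}

Together with Proposition 3.4, the theorem gives the following.

\begin{cor}
Let $X$ be a hereditarily decomposable continuum without Cantor combs, for instance a Suslinian continuum. Then every homeomorphism of $X$ has zero topological entropy and has no weakly mixing subsystem with more than one point. Every action of a countably infinite group on $X$ has zero naive entropy.
\end{cor}

The two main theorems have different hypotheses, and our proofs leave open whether these can be combined.

\begin{ques}
In Theorem 3.3, assume only that $X$ contains no Cantor comb. Must some Cantor KL-set be vertically embedded to composants of an indecomposable subcontinuum?
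\end{ques}

\begin{ques}
Does Theorem 4.2 hold for the iterates of a monotone map?
\end{ques}

\end{document}
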